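# Discriminants of orbits in graded Lie algebras and the complete factorisation of restricted discriminants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holweck and Oeding obtained the discriminants of Gr(3,9) and Gr(4,8) by restricting those of E₈ and E₇ to graded pieces. We factor the restriction completely, with exact exponents, for every graded piece of every periodically graded simple Lie algebra. Every irreducible factor is the discriminant of an orbit closure. This follows from a classification of all orbits in a Vinberg representation whose projective dual is a hypersurface. For stable gradings of rank at least two, the exponents are read from affine Dynkin diagrams. We work out all such gradings of E₈.

## 1. Introduction

We work over ℂ and write ≐ for equality up to a nonzero constant. For an irreducible variety $Y\subset\mathbb P(V^*)$, let $Y^\vee\subset V$ be the cone over the projective dual of its closure. If $Y^\vee$ is a hypersurface, we call $Y$ *non-defective*. The irreducible equation $\Delta_Y$ of $Y^\vee$ is then the *discriminant* of $Y$.

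### 1.1 Known results

Let $\mathfrak g$ be a simple Lie algebra and $X\subset\mathbb P(\mathfrak g)$ its adjoint variety. Tevelev [Tev] proved that $\Delta_{\mathfrak g}:=\Delta_X$ restricts on a Cartan subalgebra to the product of the long roots.

Now let $\mathfrak g$ be $\mathbb Z/m$-graded, and let $G_0$ be the connected group with Lie algebra $\mathfrak g_0$.

* Holweck and Oeding [HO, Theorem 3.1] proved that, for a non-defective $G_0$-orbit $Y\subset X\cap\mathbb P(\mathfrak g_{-j})$, some positive power of $\Delta_Y$ divides $\Delta_{\mathfrak g}|_{\mathfrak g_j}$. By computer calculation and degree comparison they obtained $\Delta_{E_8}|_{\Lambda^3\mathbb C^9}\doteq\Delta_{\mathrm{Gr}(3,9)}^2$ and $\Delta_{E_7}|_{\Lambda^4\mathbb C^8}\doteq\Delta_{\mathrm{Gr}(4,8)}$ [HO, §5].
* Benedetti and Manivel [BM] expressed the discriminant of the closed orbit in $\mathbb P(\mathfrak g_1)$ as a product of roots on a Cartan subspace $\mathfrak c$. They assume that $m\in\{2,3,5\}$, that $\operatorname{rk}\mathfrak g=\varphi(m)\dim\mathfrak c$, and that $\mathfrak g_0$ is semisimple and acts irreducibly on $\mathfrak g_1$. To my knowledge this is the most general previous result of this kind.
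* Benedetti, Faenzi and Marchesi [BFM] gave determinantal formulas for discriminants of stable gradings with $\mathfrak g_0$ semisimple.
* For stable gradings with $\dim\mathfrak c=1$, the basic invariant is factored into semi-invariants case by case in [VX] and [CS].

We remove all the hypotheses of [BM] and treat all orbits, closed or not. We determine the exponent in [HO, Theorem 3.1], together with all the other factors and their exponents.

### 1.2 Setting

Let $\mathfrak g=\bigoplus_{i\in\mathbb Z/m}\mathfrak g_i$ be a graded reductive Lie algebra, $m\ge1$, with grading automorphism $\theta$. Assume it has a nondegenerate invariant symmetric form $\kappa$ pairing $\mathfrak g_i$ with $\mathfrak g_{-i}$. Thus $\mathfrak g_{-1}=\mathfrak g_1^*$. Let $G_0$ be the connected subgroup of the adjoint group generated by $\mathfrak g_0$.

Fix a *Cartan subspace* $\mathfrak c\subset\mathfrak g_1$, that is, a maximal subspace of commuting semisimple elements. Its dimension is the *θ-rank*. The *little Weyl group* is $W=N_{G_0}(\mathfrak c)/Z_{G_0}(\mathfrak c)$.

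A *wall* is the kernel of a nonzero weight of $\mathfrak c$ on $\mathfrak g$. The walls are exactly the reflecting hyperplanes of $W$ [dGL, AS]. For any hyperplane $H\subset\mathfrak c$, let $e_H$ be the order of its pointwise stabiliser in $W$. Let $\Pi_H$ be the product of linear equations of the distinct $W$-translates of $H$.

Let $\mathfrak a\subseteq\mathfrak c$ be a subspace of codimension at most one. Write its centraliser as $\mathfrak l=\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s$ semisimple. Let $S_0\subset G_0$ be the connected subgroup generated by $\mathfrak s_0$. By maximality of $\mathfrak c$,
$$\mathfrak c=\mathfrak z_1\oplus(\mathfrak c\cap\mathfrak s_1),$$
and the second summand is a Cartan subspace of $\mathfrak s_1$. If $\mathfrak a$ is a wall, then $\mathfrak z_1=\mathfrak a$ and $\mathfrak s$ has θ-rank one. Otherwise $\mathfrak z_1=\mathfrak c$ and $\mathfrak s$ has θ-rank zero.

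**Definition.** The pair $(\mathfrak a,n)$ is *admissible* if $n\in\mathfrak s_1$ is nilpotent and $\mathfrak a\oplus[\mathfrak s_0,n]$ is a hyperplane of $\mathfrak l_1$. Let $y\in\mathfrak l_{-1}$ span the annihilator of this hyperplane, and put
$$O(\mathfrak a,n)=G_0\cdot[y]\subset\mathbb P(\mathfrak g_{-1}).$$

There are three types of admissible pair. To the first two we attach numbers $d$ and $w$.

* **Type I.** Here $\mathfrak a=H$ is a hyperplane that is not a wall, and $S_0n$ is the open orbit in $\mathfrak s_1$. Put $d=w=1$.
* **Type II.** Here $\mathfrak a=H$ is a wall. The nilpotent cone $\mathcal N\subset\mathfrak s_1$ is a hypersurface, and $\overline{S_0n}$ is one of its components. Let $d$ be the sum of the degrees of the components conjugate to this one under the stabiliser of $H$ in $G_0$. The vector $y$ spans the centraliser of $n$ in $\mathfrak s_{-1}$. So for an $\mathfrak{sl}_2$-triple $(n,h,f)$ with $h\in\mathfrak s_0$, we have $[h,y]=ky$ with $k\geq 0$ an integer. Put $w=1+k/2$.
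* **Type III.** Here $\mathfrak a=\mathfrak c$, and $S_0n$ has codimension one in $\mathfrak s_1$.

### 1.3 New results

**Theorem 1.** For every grading as above, the following hold.

(a) The map $(\mathfrak a,n)\mapsto O(\mathfrak a,n)$ is a bijection from admissible pairs, up to $G_0$-conjugacy, to the non-defective $G_0$-orbits in $\mathbb P(\mathfrak g_{-1})$. We have $O(\mathfrak a,n)^\vee=\overline{G_0(\mathfrak a+n)}$. The orbit is semisimple in type I and nilpotent in types II and III.

(b) An irreducible homogeneous semi-invariant on $\mathfrak g_1$ is the discriminant of an orbit if and only if its restriction to $\mathfrak c$ is zero or a product of linear forms.

(c) In types I and II, $\Delta_O|_{\mathfrak c}\doteq\Pi_H^{\,d}$, so $\deg\Delta_O=d\,|W\cdot H|$. In type III, $\Delta_O|_{\mathfrak c}=0$.

(d) In types I and II, the exponent of $\Delta_O$ in any nonzero invariant $F\in\mathbb C[\mathfrak g_1]^{G_0}$ is exactly $\operatorname{ord}_H(F|_{\mathfrak c})/w$.

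We write $H_O$, $d_O$, $w_O$ for the data of an orbit $O$.

**Corollary 2.** If $\mathfrak g_0$ is semisimple, the non-defective nilpotent orbits correspond bijectively to the $W$-orbits of walls. For each of them, $d_O=w_O=e_{H_O}$.

Next let $\mathfrak g$ be simple, and let $j\in\mathbb Z/m$ be arbitrary. Apply §1.2 to the reductive subalgebra $\bigoplus_{i\in\langle j\rangle}\mathfrak g_i$, regraded so that $\mathfrak g_j$ has degree one. Choose a Cartan subalgebra $\mathfrak t$ of $\mathfrak g$ containing the Cartan subspace $\mathfrak c\subset\mathfrak g_j$. Let $\nu_H$ be the number of long roots whose restriction to $\mathfrak c$ has kernel $H$.

**Theorem 3.** If $\Delta_{\mathfrak g}|_{\mathfrak g_j}\ne0$, its factorisation into irreducibles is
$$\Delta_{\mathfrak g}|_{\mathfrak g_j}\ \doteq\ \prod_O\Delta_O^{\ \nu_{H_O}/w_O},\tag{1}$$
where $O$ runs over the orbits of types I and II in $\mathbb P(\mathfrak g_{-j})$. If $j$ generates $\mathbb Z/m$, only nilpotent orbits have positive exponent. If moreover $\mathfrak g$ is simply laced, every non-defective nilpotent orbit occurs with positive exponent.

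If $\Delta_{\mathfrak g}|_{\mathfrak g_j}=0$, then (1) holds with the left side replaced by the invariant that extends the product of the nonzero restrictions of long roots to $\mathfrak c$.

A grading is *stable* if some semisimple element of $\mathfrak g_1$ has finite stabiliser in $G_0$.

**Theorem 4.** Let $\mathfrak g$ be simple with a stable grading.

(a) The number of non-defective nilpotent orbits in $\mathbb P(\mathfrak g_{-1})$ equals the number of $W$-orbits of walls plus the dimension of the centre of $\mathfrak g_0$.

(b) Suppose $\dim\mathfrak c\ge2$, and let $H$ be a wall. Then $\theta$ permutes the $q$ simple ideals of $\mathfrak s$ cyclically, and $\theta^q$ acts on each with all Kac coordinates equal to 1. Let $T^{(r)}$ be the corresponding affine diagram, with marks $b_0,\dots,b_\ell$ and Chevalley generators $f_0,\dots,f_\ell$, viewed in $\mathfrak s_{-1}$. The orbits attached to $H$ are the $O_i=G_0[f_i]$, and
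$$w_{O_i}=\frac{b_0+\dots+b_\ell}{b_i},\qquad d_{O_i}=\#\{i':O_{i'}=O_i\}.$$
If $\mathfrak g$ is simply laced, the exponent of $\Delta_{O_i}$ in $\Delta_{\mathfrak g}|_{\mathfrak g_1}$ is $q\,r\,\ell\,b_i$.

In the next theorem, $[\Sigma]_\delta$ denotes the discriminant, of degree $\delta$, of a nilpotent $G_0$-orbit of Bala–Carter type $\Sigma$. In the column for $\mathfrak g_1$, a bold number stands for a vector space of that dimension, and duals are suppressed.

**Theorem 5.** Up to conjugacy, the gradings of $E_8$ with $m\ge2$, θ-rank at least two and $\Delta_{E_8}|_{\mathfrak g_1}\neq0$ are those below. In each row the factors are distinct and irreducible, and the factor $[A_1]$ is $\Delta_Y$.

| $m$ | $\mathfrak g_1$ | restriction of $\Delta_{E_8}$ | $Y$ |
|---|---|---|---|
| 2 | $\mathbf{128}$ | $[A_1]_{240}$ | $\mathrm{OG}_+(8,16)$ |
| 3 | $\Lambda^3\mathbf 9$ | $[A_1]_{120}^2$ | $\mathrm{Gr}(3,9)$ |
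| 4 | $\mathbf 4\otimes\mathbf{16}$ | $[2A_1]_{120}^2$ | none |
| 5 | $\mathbf 5\otimes\Lambda^2\mathbf 5$ | $[A_1]_{60}^4$ | $\mathbb P^4\times\mathrm{Gr}(2,5)$ |
| 6 | $\mathbf 4\oplus(\mathbf 4\otimes\Lambda^2\mathbf 5)$ | $[A_1]_{40}^2\,[A_2]_{40}^4$ | $\mathbb P^3\times\mathrm{Gr}(2,5)$ |
| 8 | $(\mathbf 2\otimes\mathbf 4)\oplus(\mathbf 4\otimes\mathbf 3\otimes\mathbf 2)$ | $[A_1]_{12}^6\,[2A_1]_{12}^6\,[4A_1]_{24}^4$ | $\mathbb P^1\times\mathbb P^2\times\mathbb P^3$ |
| 10 | $\mathbf 2\oplus(\mathbf 2\otimes\mathbf 3)\oplus(\mathbf 3\otimes\mathbf 3\otimes\mathbf 2)$ | $[A_1]_{12}^4\,[2A_1]_{12}^8\,[A_2]_{12}^8$ | $\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ |
| 12 | $\mathbf 2\oplus(\mathbf 2\otimes\mathbf 3)\oplus(\mathbf 3\otimes\mathbf 2\otimes\mathbf 2)\oplus\mathbf 2$ | $[A_1]_6^6\,[3A_1]_6^6\,[3A_1]_6^{12}\,[2A_1]_8^4\,[2A_2]_8^8$ | $\mathbb P^1\times\mathbb P^1\times\mathbb P^2$ |

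The rows $m=2,3,5$ recover results of [HO] and [BM]. The other five lie outside the hypotheses of [BM], and each involves orbits outside the adjoint variety.

The proofs combine several familiar ideas:

* reduction to θ-rank one, as in [BM] and [VX];
* Jordan classes, studied for graded algebras in [CES];
* the description of duals of nilpotent orbits by centralisers, as in [PT];
* the contracting action on a Slodowy slice [Slo].

## 2. Preliminaries

We use the following results of Vinberg [Vin1, Vin2].

**(V1)** The Jordan components $x_s,x_n$ of $x\in\mathfrak g_1$ lie in $\mathfrak g_1$, and $x_s\in\overline{G_0x}$. There are finitely many nilpotent orbits in $\mathfrak g_1$. A nilpotent $n\in\mathfrak g_1$ lies in an $\mathfrak{sl}_2$-triple $(n,h,f)$ with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-1}$. For $n=0$ we take the zero triple.

**(V2)** All Cartan subspaces are conjugate, and semisimple orbits are closed. The group $W$ is a finite reflection group, and restriction gives $\mathbb C[\mathfrak g_1]^{G_0}\cong\mathbb C[\mathfrak c]^W$. The quotient map $\pi:\mathfrak g_1\to\mathfrak c/W$ identifies two elements exactly when their semisimple parts are conjugate.

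These results also apply to $\mathfrak g_{-1}$ and to graded reductive subalgebras. They imply that every closed $G_0$-stable set $Z\subset\mathfrak g_1$ satisfies
$$Z\cap\mathfrak c=\{c\in\mathfrak c:\pi(c)\in\pi(Z)\}.\tag{2}$$

The map $\mathfrak c\to\mathfrak c/W$ is a finite map onto an affine space, with ramification index $e_H$ along $H$. So the irreducible equation of $\pi(H)$ is an invariant $F_H$ with
$$F_H|_{\mathfrak c}\doteq\Pi_H^{\,e_H}.$$

We use biduality [GKZ, Ch. 1] in the following form. An irreducible conical hypersurface $D\subset V$ equals $Y^\vee$ for exactly one closed irreducible $Y\subset\mathbb P(V^*)$. This $Y$ is the closure of the set of conormal lines at general points of $D$.

## 3. Proof of Theorem 1

Given $\mathfrak a$, let $\mathfrak a^\circ\subset\mathfrak a$ be the dense open set of elements with centraliser exactly $\mathfrak l$. Put $\mathfrak p=\mathfrak l^\perp$. Let $U\subset\mathfrak l_1$ be the open set of elements $x$ for which $\operatorname{ad}x$ is invertible on $\mathfrak p$. It contains $s+n$ whenever $s\in\mathfrak a^\circ$ and $n\in\mathfrak s_1$ is nilpotent.

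For $x\in U$ we have $[\mathfrak p_0,x]=\mathfrak p_1$. Hence
$$\text{the action map } G_0\times U\to\mathfrak g_1\text{ is smooth.}\tag{3}$$

**Lemma 6.** For nilpotent $n\in\mathfrak s_1$, the set $Z(\mathfrak a,n)=\overline{G_0(\mathfrak a+n)}$ is an irreducible cone meeting $\mathfrak c$ in $W\mathfrak a$. It is a hypersurface if and only if $(\mathfrak a,n)$ is admissible. In that case its conormal line at $s+n$ is $\mathbb Cy$ for general $s\in\mathfrak a$, and $Z(\mathfrak a,n)=O(\mathfrak a,n)^\vee$.

*Proof.* The set is irreducible. It is a cone because $S_0$ fixes $\mathfrak a$ pointwise and $S_0n\supset\mathbb C^*n$. Its image under $\pi$ is the closed set $\pi(\mathfrak a)$, so (2) gives its intersection with $\mathfrak c$.

Apply generic smoothness to the equivariant map $(g,s)\mapsto g(s+n)$. For general $s\in\mathfrak a$, the point $s+n$ is smooth on $Z(\mathfrak a,n)$, with tangent space
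$$[\mathfrak g_0,s+n]+\mathfrak a=\mathfrak p_1\oplus\mathfrak a\oplus[\mathfrak s_0,n].$$
This is a hyperplane exactly when the pair is admissible. Its annihilator is then $\mathbb Cy$, independently of $s$. So the conormal lines at general points form the single orbit $G_0[y]$, and biduality applies. ∎

**Lemma 7.** For every orbit $O\subset\mathbb P(\mathfrak g_{-1})$ there is a linear subspace $\mathfrak b\subseteq\mathfrak c$ with $O^\vee\cap\mathfrak c=W\mathfrak b$.

*Proof.* Let $[y]\in O$. The affine tangent space to $O$ at $y$ is $\mathbb Cy+[\mathfrak g_0,y]$. Therefore $O^\vee=\overline{G_0N}$, where
$$N=\{x\in\mathfrak g_1:[x,y]=0,\ \kappa(x,y)=0\}.$$

Choose a homogeneous triple $(y_n,h,f)$ in the centraliser of $y_s$. The centraliser of $y$ is then $\mathfrak r\oplus\mathfrak u$, where $\operatorname{ad}h$ vanishes on $\mathfrak r$ and has positive eigenvalues on $\mathfrak u$. The algebra $\mathfrak r$ is the centraliser of $y_s$ and the triple. It is graded and reductive in $\mathfrak g$.

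Let $x=x'+x''$ with $x'\in\mathfrak r_1$ and $x''\in\mathfrak u_1$. The cocharacter of $h$ contracts $x$ to $x'$, so $\pi(x)=\pi(x')$. Comparing $h$-weights gives $\kappa(x,y)=\kappa(x',y_s)$. Thus $\pi(N)=\pi(\mathfrak r_1\cap y_s^\perp)$.

Let $\mathfrak c'$ be a Cartan subspace of $\mathfrak r_1$. By (V1) and (V2) for $\mathfrak r$, every orbit closure in $\mathfrak r_1$ meets $\mathfrak c'$. Both $\pi$ and $\kappa(\cdot,y_s)$ are constant on these orbit closures. Hence $\pi(N)=\pi(\mathfrak c'\cap y_s^\perp)$.

The space $\mathfrak c'\cap y_s^\perp$ consists of commuting semisimple elements, so it is conjugate to a subspace $\mathfrak b\subseteq\mathfrak c$. Since $\pi(\mathfrak b)$ is closed, $\pi(O^\vee)=\pi(\mathfrak b)$. Now apply (2). ∎

**Lemma 8.** Let $P$ be an irreducible homogeneous semi-invariant such that $P|_{\mathfrak c}$ is zero or a product of linear forms. Then $D=\{P=0\}$ equals $Z(\mathfrak a,n)$ for an admissible pair.

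*Proof.* The set $D\cap\mathfrak c$ is either $\mathfrak c$ or a finite union of hyperplanes. Its image $\pi(D)$ is irreducible. So $\pi(D)=\pi(\mathfrak a)$ for a subspace $\mathfrak a$ of codimension at most one.

By (V2), a general point of $D$ is conjugate to $s+n$ with $s\in\mathfrak a^\circ$ and $n\in\mathfrak s_1$ nilpotent. Let $n_1,\dots,n_t$ represent the nilpotent $S_0$-orbits in $\mathfrak s_1$, and put
$$A_i=\{s\in\mathfrak a:s+n_i\in D\}.$$
These sets are closed. Since $D$ is irreducible, some $G_0(A_i+n_i)$ is dense in $D$. Then $\pi(A_i)$ is dense in $\pi(\mathfrak a)$, so $A_i=\mathfrak a$ by dimension. Thus $D=Z(\mathfrak a,n_i)$, and the pair is admissible by Lemma 6. ∎

### Part (b) and the bijection in (a)

Lemmas 6–8 prove (b). They also show that the non-defective orbits are exactly the $O(\mathfrak a,n)$, with the stated duals. Conjugate pairs clearly give the same orbit.

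Conversely, suppose $Z(\mathfrak a,n)=Z(\mathfrak a',n')$ for two admissible pairs. Intersecting with $\mathfrak c$ and conjugating, we may assume $\mathfrak a=\mathfrak a'$. In type I we are done, since the open $S_0$-orbit is unique.

In the other types, the dense constructible subsets $G_0(\mathfrak a^\circ+n)$ and $G_0(\mathfrak a^\circ+n')$ meet. Say $g(s+n)=s'+n'$. Uniqueness of the Jordan decomposition gives $gs=s'$ and $gn=n'$. So $g$ preserves $\mathfrak l$, and therefore preserves $\mathfrak z_1=\mathfrak a$. The two pairs are conjugate.

### Part (d)

Let $D=Z(H,n)$, and let $\mu$ be the exponent of $\Delta_O$ in $F$. All components of $\{F=0\}$ are $G_0$-stable. So for general $s\in H$, the point $s+n$ is a smooth point of $D$ lying on no other component. If $v\in\mathfrak g_1$ satisfies $\kappa(v,y)\ne0$, then $v$ is transverse to $D$ there, and
$$\mu=\operatorname{ord}_{t=0}F(s+n+tv).\tag{4}$$

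In type I, take $v\in\mathfrak c\setminus H$. Then $F(s+n+tv)=F(s+tv)$, so $\mu=\operatorname{ord}_H(F|_{\mathfrak c})$.

In type II, take $v\in\mathfrak s_1$ with $[h,v]=-kv$ and $\kappa(v,y)\neq0$. The cocharacter $\rho$ of $h$ fixes $s$, and
$$\rho(\tau)\,(s+n+\tau^{k+2}v)=s+\tau^2(n+v).$$
Let $c\in\mathfrak c\cap\mathfrak s_1$ be $S_0$-conjugate to the semisimple part of $n+v$. Then every invariant $F$ satisfies
$$F(s+n+\tau^{k+2}v)=F(s+\tau^2c).\tag{5}$$
For $F=F_H$, the left side is nonconstant in $\tau$ by (4). Hence $c\ne0$, and so $c\notin H$. For arbitrary $F\neq0$ and general $s$, comparing orders at $\tau=0$ in (5) gives
$$(k+2)\mu=2\operatorname{ord}_H(F|_{\mathfrak c}).$$
This proves (d).

### The last assertion of (a)

In type I, $y\in\mathfrak z_{-1}$ is semisimple. In type III, $\mathfrak s_1$ has no nonconstant invariants. Neither does its dual $\mathfrak s_{-1}$, so $y$ is nilpotent.

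In type II, let $\phi$ be a homogeneous generator of $\mathbb C[\mathfrak s_1]^{S_0}$, and let $p$ be the equation of $\overline{S_0n}$. Apply (d) to $\mathfrak s$ and its wall $0$. This shows that
$$\text{the exponent of }p\text{ in }\phi\text{ is }(\deg\phi)/w.\tag{6}$$

If $k>0$, then $y$ is nilpotent because $[h,y]=ky$. If $k=0$, then (6) gives $\phi\doteq p^{\deg\phi}$. So $p$ is linear, and it is invariant because $S_0$ is connected. Thus $p\doteq\kappa(y,\cdot)$ and $[\mathfrak s_0,y]=0$. The operator $\operatorname{ad}y$ carries each $\mathfrak s_i$ into $\mathfrak s_0$ in fewer than $m$ steps, so $(\operatorname{ad}y)^m=0$ on $\mathfrak s$. Again $y$ is nilpotent.

### Part (c)

Type III follows from Lemma 6. In types I and II, the polynomial $\Delta_O|_{\mathfrak c}$ is $W$-semi-invariant with zero set $WH$. It is therefore a power of $\Pi_H$, and we must find its order along $H$.

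Fix $s\in H^\circ$ lying on no other $W$-translate of $H$. By (3) and semi-invariance, $\Delta_O|_U$ defines a reduced divisor. So the irreducible factors of $\Delta_O|_{\mathfrak l_1}$ that vanish at $s$ are simple.

Write $x\in\mathfrak l_1$ as $z+u$ with $z\in\mathfrak z_1$ and $u\in\mathfrak s_1$. Then $\pi(x)=\pi(z+c_u)$, where $c_u\in\mathfrak c\cap\mathfrak s_1$ is $S_0$-conjugate to the semisimple part of $u$. We have $c_u\to0$ as $u\to0$: in type I, $c_u=0$, and in type II, $\phi(c_u)=\phi(u)$.

If $x\in O^\vee$, then $z+c_u\in WH$. If $x$ is also close to $s$, this forces $z+c_u\in H$. That means $z\in H$ and $u$ is nilpotent.

The factors vanishing at $s$ are therefore the equations of those sets $H+C$ that lie in $O^\vee$, where $C$ is a component of the nilpotent cone of $\mathfrak s_1$.

In type I there is one such set, the hyperplane $H+\mathfrak s_1$, and the order is 1.

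In type II, part (a) shows that $H+C\subset O^\vee$ exactly when $C$ is conjugate to $\overline{S_0n}$ under the stabiliser of $H$. The equation of $C$ is homogeneous and is not identically zero on the line $\mathfrak c\cap\mathfrak s_1$. It contributes $\deg C$ to the order along $H$, and the total is $d$. ∎

## 4. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* The group $G_0$ has no nontrivial characters, so each $\Delta_O$ is invariant. By (V2) it is nonzero on $\mathfrak c$, which excludes type III.

In type II, $\Delta_O$ is an irreducible invariant vanishing on $H$, so $\Delta_O\doteq F_H$. Every wall has an admissible pair, which gives the bijection. Part (c) of Theorem 1, and part (d) with $F=F_H$, give $d=w=e_H$. ∎

*Proof of Theorem 3.* Let $g\in G_0$ normalise $\mathfrak c$. Then $g\mathfrak t$ and $\mathfrak t$ are Cartan subalgebras of the centraliser of $\mathfrak c$ in $\mathfrak g$, so they are conjugate by an element fixing $\mathfrak c$ pointwise. Hence every element of $W$ is induced by an element of the Weyl group of $\mathfrak t$.

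The product of the nonzero restrictions of long roots is therefore $W$-invariant. It extends to an invariant $F$ on $\mathfrak g_j$. By Tevelev's formula, $F\doteq\Delta_{\mathfrak g}|_{\mathfrak g_j}$ whenever the latter is nonzero.

As $G_0$ is connected, each irreducible factor of $F$ is a homogeneous semi-invariant. Its restriction to $\mathfrak c$ is a nonzero product of linear forms. By Theorem 1, it is $\Delta_O$ for an orbit of type I or II. Each such $\Delta_O$ has exponent $\nu_{H_O}/w_O$ in $F$, by part (d).

If $j$ generates $\mathbb Z/m$, the regraded subalgebra is $\mathfrak g$ itself, so $\nu_H>0$ only for walls. If $\mathfrak g$ is also simply laced, then $\nu_H>0$ for every wall. In that case $\Delta_{\mathfrak g}|_{\mathfrak g_j}\ne0$ says that the centraliser of $\mathfrak c$ is $\mathfrak t$, so there are no pairs of type III. ∎

## 5. Stable gradings

We use three published inputs.

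**(K)** [Kac, §§8.3–8.6]. An automorphism of order $m$ of a simple Lie algebra $\mathfrak k$ is described by an affine diagram $T^{(r)}$ with marks $b_0,\dots,b_\ell$, and by integers $\sigma_i\ge0$, its *Kac coordinates*. They satisfy $m=r\sum b_i\sigma_i$. The algebra $\mathfrak k_0$ has rank $\ell$, and the nodes with $\sigma_i=0$ form its Dynkin diagram. The module $\mathfrak k_{-1}$ is the direct sum of the irreducible modules with highest vectors $f_i$, for $\sigma_i=1$. The only linear relation among the weights of $f_0,\dots,f_\ell$ has coefficients $b_i$.

**(R)** [RLYG]; see also [VX, §4]. A grading of a simple algebra is stable exactly when the centraliser of $\mathfrak c$ is a Cartan subalgebra $\mathfrak t$ with $\mathfrak t_0=0$. A stable grading of θ-rank one has all Kac coordinates equal to 1, except for these pairs (type, $m$):
$$(G_2,3),\ (F_4,8),\ (E_6,9),\ ({}^2E_6,12),\ (E_7,14),\ (E_8,15),\ (E_8,20),\ (E_8,24).$$
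The stable gradings of θ-rank at least two have $m\in\{2,6\}$ for $E_7$, and $m\in\{2,3,4,5,6,8,10,12\}$ for $E_8$. For these two algebras there is one conjugacy class for each listed $m$.

**(S)** [Spr]. Suppose an element of $W(E_8)$ has a regular eigenvector whose eigenvalue $\zeta$ has order $m$. Then $m$ divides 20, 24 or 30, and the eigenvalues of the element are $\zeta^{-a}$ for $a=1,7,11,13,17,19,23,29$.

**Lemma 9.** Let $\mathfrak g=E_8$ and $m\ge2$. Then $\Delta_{\mathfrak g}|_{\mathfrak g_1}\ne0$ if and only if the grading is stable. In that case the Lie algebra $\mathfrak s$ of each wall has rank $\varphi(m)$.

*Proof.* Nonvanishing means that the centraliser of $\mathfrak c$ is a Cartan subalgebra $\mathfrak t$. This holds for stable gradings. Conversely, when it holds, $\theta|_{\mathfrak t}$ is a Weyl group element as in (S). All its eigenvalues are primitive $m$-th roots of unity, so $\mathfrak t_0=0$.

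The space $\mathfrak t\cap\mathfrak s$ is $\theta$-stable and is spanned by coroots. So all primitive $m$-th roots of unity occur in it with the same multiplicity. That multiplicity is $\dim(\mathfrak c\cap\mathfrak s_1)=1$. ∎

*Proof of Theorem 4(a).* There are no pairs of type III. Let $P_1,\dots,P_N$ be the discriminants of type II. By Theorem 1, they are the irreducible factors of the $F_H$, for $H$ a wall. The complement of their zero sets is thus $\Omega=G_0\mathfrak c^\circ$, where $\mathfrak c^\circ$ is the complement of the walls.

Send each Laurent monomial in the $P_i$ to its character. We compute the ranks of the kernel and image of this homomorphism from $\mathbb Z^N$.

Let $M$ be an invariant monomial. By Theorem 1(c), a power of $M$ agrees on $\mathfrak c$, up to a constant, with a Laurent monomial in the $F_H$. The two agree everywhere because $\Omega$ is dense. The $F_H$ for inequivalent walls involve disjoint sets of factors. So the rank of the kernel is the number of $W$-orbits of walls.

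Now let $\chi$ be any character of $G_0$. The orbit of a point of $\mathfrak c^\circ$ is closed and has finite stabiliser. So some positive power $\chi^a$ defines a semi-invariant function on this orbit. By reductivity it extends to a semi-invariant polynomial $Q$ with the same character.

The polynomial $Q|_{\mathfrak c}$ is nonzero and $W$-semi-invariant, so some power $Q^b$ agrees on $\mathfrak c$ with an invariant $F$. The pullback of $Q^b/F$ under the smooth surjection $G_0\times\mathfrak c^\circ\to\Omega$ is $\chi^{ab}$. Hence $Q^b/F$ has no zeros or poles on $\Omega$, and is a Laurent monomial in the $P_i$ up to a constant.

The image thus has finite index in the character group, whose rank is the dimension of the centre of $\mathfrak g_0$. Adding the two ranks gives $N$. ∎

*Proof of Theorem 4(b).* A nonzero element of $\mathfrak c\cap\mathfrak s_1$ is regular in $\mathfrak s$, so it has a nonzero component in every simple ideal. Each $\theta$-orbit of ideals therefore contributes to the θ-rank of $\mathfrak s$, which is one. So there is a single orbit, of some size $q$.

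Projection to one ideal $\mathfrak k$ identifies $\mathfrak s_0$ and $\mathfrak s_{\pm1}$ with $\mathfrak k_0$ and $\mathfrak k_{\pm1}$, for the $\mathbb Z/(m/q)$-grading defined by $\theta^q$. This grading is stable of θ-rank one.

Suppose it is one of the eight exceptions in (R). Since $H\ne0$, the algebra $\mathfrak l$ is a proper Levi subalgebra. So $q=1$, $\mathfrak s$ is $E_6$ or $E_7$, $\mathfrak g$ is $E_7$ or $E_8$, and $m\in\{9,12,14\}$. By (R), $\mathfrak g=E_8$ and $m=12$. But then $\mathfrak s$ has rank 4 by Lemma 9, a contradiction.

So all Kac coordinates equal 1. By (K), $S_0$ is a torus of dimension $\ell$. The functions $x_i=\kappa(f_i,\cdot)$ are coordinates on $\mathfrak s_1$, and
$$\phi\doteq\prod_i x_i^{b_i},\qquad m=qr\sum_i b_i.$$
The components of the nilpotent cone are the hyperplanes $x_i=0$, with conormal vectors $f_i$. This identifies the orbits and gives $d$. Formula (6) gives $w$.

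Finally, let $\mathfrak g$ be simply laced, so that $\nu_H$ is the number of roots of $\mathfrak s$. The automorphism $\theta$ multiplies the restriction of each root to $\mathfrak c$ by a primitive $m$-th root of unity. So all its orbits on roots have size $m$. Each orbit of roots of $\mathfrak s$ contributes one dimension to $\mathfrak s_0$, and $\mathfrak t_0=0$. Therefore
$$\nu_H=m\ell,\tag{7}$$
and the exponent is $\nu_H/w_{O_i}=qr\ell b_i$. ∎

## 6. Proof of Theorem 5

Lemma 9 and (R) give the list of gradings. Name the nodes of the affine $E_8$ diagram by their marks. They form the chain $1,2,3,4,5,6,4',2'$, with $3'$ attached to $6$.

The Kac coordinates and little Weyl groups below are taken from [RLYG]. The listed nodes have coordinate 1 and the others have coordinate 0. The orbit sizes of reflecting hyperplanes are standard [LT]. The last two columns are derived below.

| $m$ | nodes | $W$ | sizes of wall orbits | $q\times T^{(r)}$ | number of factors |
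|---|---|---|---|---|---|
| 2 | 2′ | $G_{37}$ | 120 | $A_1^{(1)}$ | 1 |
| 3 | 3′ | $G_{32}$ | 40 | $A_2^{(1)}$ | 1 |
| 4 | 4 | $G_{31}$ | 60 | $2\times A_1^{(1)}$ | 1 |
| 5 | 5 | $G_{16}$ | 12 | $A_4^{(1)}$ | 1 |
| 6 | 1, 5 | $G_{32}$ | 40 | $A_2^{(2)}$ | 2 |
| 8 | 2, 6 | $G_9$ | 6; 12 | $D_4^{(2)}$; $4\times A_1^{(1)}$ | 3 |
| 10 | 1, 3, 6 | $G_{16}$ | 12 | $A_4^{(2)}$ | 3 |
| 12 | 1, 3, 6, 2′ | $G_{10}$ | 6; 8 | $D_4^{(3)}$; $2\times A_2^{(2)}$ | 5 |

**Number of factors.** The modules $\mathfrak g_1$ are read from (K). The dimension of the centre of $\mathfrak g_0$ is one less than the number of listed nodes. Theorems 3 and 4(a) give the last column.

**The diagrams.** The algebra $\mathfrak s$ is simply laced of rank $\varphi(m)\in\{1,2,4\}$, and its simple ideals are isomorphic. The candidates, with their numbers of roots, are
$$A_1\ (2);\qquad 2A_1\ (4),\ A_2\ (6);\qquad 4A_1\ (8),\ 2A_2\ (12),\ A_4\ (20),\ D_4\ (24).$$
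By (7), $m$ divides the number of roots. This determines $\mathfrak s$ unless $m$ is 8 or 12. In those two cases we also use $\sum_H\nu_H=240$.

* For $m=8$, the equation $6\nu+12\nu'=240$ with $\nu,\nu'\in\{8,24\}$ forces $(\nu,\nu')=(24,8)$.
* For $m=12$, the equation $6\nu+8\nu'=240$ with $\nu,\nu'\in\{12,24\}$ forces $(\nu,\nu')=(24,12)$.

The value $\ell=\nu_H/m$ then determines the affine diagram.

**The nilpotent types.** In the construction of [Kac, §8.3], each $f_i$ is a sum of root vectors over one orbit of the diagram automorphism. For $A_\ell^{(1)}$, all marks are 1 and all $f_i$ have type $A_1$. For the other diagrams we obtain:

| diagram | marks | types of the $f_i$ |
|---|---|---|
| $A_2^{(2)}$ | 1, 2 | $A_1,\ A_2$ |
| $A_4^{(2)}$ | 1, 2, 2 | $A_1,\ 2A_1,\ A_2$ |
| $D_4^{(2)}$ | 1, 1, 1, 1 | $2A_1,\ A_1,\ A_1,\ 2A_1$ |
| $D_4^{(3)}$ | 1, 2, 1 | $3A_1,\ 3A_1,\ A_1$ |

With $q$ ideals, the type is repeated $q$ times. Since $\mathfrak l$ is a Levi subalgebra, these are also the Bala–Carter types in $E_8$.

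**Which nodes give the same orbit.** For $m\le5$ there is one factor, so all nodes give the same orbit. For $m=6,10,12$, the number of factors equals the total number of nodes, so all the orbits are distinct. For $m=8$ there are three factors and three nilpotent types, so two nodes give the same orbit exactly when their types agree. Theorems 1(c) and 4(b) now give all the stated degrees and exponents.

**The variety $Y$.** An orbit of type $A_1$ lies in $X\cap\mathbb P(\mathfrak g_{-1})$. At any point $[y]$ of this intersection, the affine tangent space lies in $[\mathfrak g,y]\cap\mathfrak g_{-1}=[\mathfrak g_0,y]$. So every $G_0$-orbit in the intersection is open in it, and hence also closed.

The irreducible summands of $\mathfrak g_{-1}$ are pairwise non-isomorphic. Thus $Y$ is the highest weight orbit of one summand. Positive-dimensional projective spaces are defective, and so are the Segre varieties $\mathbb P^a\times\mathbb P^b$ with $a\ne b$. In each row this leaves only the stated $Y$. ∎

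## 7. Two gradings of E₇

**The grading $E_7=\mathfrak{sl}_8\oplus\Lambda^4\mathbb C^8$.** It is stable, $W=W(E_7)$ has one orbit of walls, and $\mathfrak s=\mathfrak{sl}_2$. Theorem 4 gives one factor, of type $A_1$ and exponent 1. This recovers the identity of [HO] for $\mathrm{Gr}(4,8)$ without prior knowledge of its codegree.

**The grading of order 3 with $\mathfrak g_1=\mathbb C^3\otimes\Lambda^2\mathbb C^6$.** This grading is not stable and does not satisfy the rank hypothesis of [BM]. Here $\mathfrak g_0=\mathfrak{sl}_3\oplus\mathfrak{sl}_6$, $\dim\mathfrak c=3$ and $W=G_{26}$ [Vin1]. There are two orbits of walls: 12 with $e_H=3$, and 9 with $e_H=2$.

The number 3 is regular for $W(E_7)$, with maximal eigenspaces of dimension 3, so $\mathfrak c$ contains regular elements [Spr]. The group generated by $\theta$ and $-1$ acts freely on the roots, so each $\nu_H$ is a positive multiple of 6. The 21 values sum to 126, so all equal 6.

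Thus $\mathfrak s$ is one of two algebras. It may be $\mathfrak{sl}_3$ with $\phi=x_0x_1x_2$, which gives $w=3$ and an orbit of type $A_1$. Or it may be three cyclically permuted copies of $\mathfrak{sl}_2$, which gives $w=2$. Corollary 2 and Theorem 3 yield
$$\Delta_{E_7}|_{\mathbb C^3\otimes\Lambda^2\mathbb C^6}\ \doteq\ \Delta_{\mathbb P^2\times\mathrm{Gr}(2,6)}^{\,2}\cdot\Delta_{O'}^{\,3}.$$
Here $O'$ is the only other non-defective nilpotent orbit, and the two discriminants have degrees 36 and 18.
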